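\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}[section]
\newtheorem{propo}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theor]{Definition}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\qform}[1]{\langle #1\rangle}
\newcommand{\pform}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Pfister involutions and quadratic subfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tensor products of quaternion algebras with involution are considered.
A short proof is given that, if the involution on such a product is
orthogonal, it becomes adjoint to a Pfister form over every splitting
field. This is the theorem of Bayer-Fluckiger, Parimala and
Qu\'eguiner-Mathieu in degree at most $16$, of Shapiro in degree at most
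$32$, and of Becher in general. The proof covers all degrees. It is an
induction in which the base field is replaced by a quadratic subfield of
one factor, chosen so that a given vector remains isotropic.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

Orthogonal involutions on matrix algebras correspond to similarity classes
of quadratic forms, and this correspondence respects tensor products. A
Pfister form, being a product of binary forms, therefore gives rise to a
product of split quaternion algebras with involution.

A product of quaternion algebras may, however, be split although none of
its factors is. Does an orthogonal involution which preserves the factors
still come from a Pfister form? Bayer-Fluckiger, Parimala and
Qu\'eguiner-Mathieu~\cite{BPQ} gave a direct proof that it does when there
are at most four factors. The general statement, conjectured by Shapiro,
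was established by Becher~\cite{Be} by means of the theory of quadratic and
hermitian forms over function fields of conics.

The purpose of this note is to give a simpler proof, valid for any number
of factors. Beyond the classical characterization of Pfister forms recalled
in \S\ref{not.section}, it uses only linear algebra. The theorem is stated
in \S\ref{prod.section}, where we also review the earlier proofs, and it is
proven in \S\ref{proof.section}.

\section{Notations}\label{not.section}

All fields have characteristic different from $2$, and $F$ is such a field.
Our references are \cite{EKM} and \cite{Sch} for quadratic forms, and
\cite{KMRT} for involutions.

\subsection{Quadratic forms}

Forms are assumed to be non-degenerate. We identify a symmetric bilinear
form $b$ with the quadratic form $v\mapsto b(v,v)$. It is hyperbolic if it
has a totally isotropic subspace of half the dimension. An $r$-fold Pfister
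form is a product
$\pform{a_1,\dots,a_r}=\qform{1,-a_1}\otimes\dots\otimes\qform{1,-a_r}$
with $a_i\in F^\star$; for $r=0$ this is $\qform{1}$.

By a theorem of Pfister, \emph{an isotropic Pfister form is hyperbolic}
(\cite{EKM}, (9.10)). We also need the textbook converse, which goes back to
Wadsworth and Knebusch (\cite{Kne}, Theorem~5.8).

\begin{theor}\label{crit.thm}
Let $b$ be a form of dimension $2^r$ over $F$. Assume that for every field
extension $K/F$, the form $b_K$ is anisotropic or hyperbolic. Then $b$ is
similar to a Pfister form.
\end{theor}

For completeness, we recall how this follows from the Cassels--Pfister
subform theorem (\cite{EKM}, (22.5)): if $b$ and $\rho$ are anisotropic
forms representing $1$, with $\dim\rho\geq 2$, and if $b$ is hyperbolic over
the function field $F(\rho)$, then $\rho$ is a subform of $b$.

\begin{proof}
A hyperbolic form of dimension $2^r$ is a Pfister form, so we may assume
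that $b$ is anisotropic and, after scaling, represents $1$. Let $\pi$ be a
Pfister subform of $b$ of maximal dimension. If $\pi\neq b$, then $b$
contains some $\pi\perp\qform{c}$; let $\rho=\pi\otimes\qform{1,c}$. Over
any field where $\rho$ is isotropic, it is hyperbolic, so that
$\pi\perp\qform{c}$, and with it $b$, is isotropic. Hence $\rho$ is
anisotropic over $F$ and $b_{F(\rho)}$ is hyperbolic. Thus $\rho$ is a
subform of $b$, contrary to the choice of $\pi$.
\end{proof}

\subsection{Algebras with involution}

Algebras are central simple, and involutions are linear over the centre.
For a symmetric bilinear form $b$ on an $F$-vector space $V$, we write
$\Ad(b)=(\End_F(V),\ad_b)$, where
\[
b(fu,w)=b(u,\ad_b(f)w)\qquad\text{for } f\in\End_F(V),\ u,w\in V.
\]
The split algebras with orthogonal involution are exactly the $\Ad(b)$, and
$\Ad(b)$ determines $b$ up to similarity. Moreover,
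$\Ad(b)\otimes\Ad(b')\simeq\Ad(b\otimes b')$. A tensor product of two
involutions is orthogonal if and only if both are orthogonal or both are
symplectic (\cite{KMRT}, (2.23)).

Let $Q$ be a quaternion algebra over $F$. The pure quaternions form a
$3$-dimensional subspace $Q^0$, and their squares lie in $F$. The only
symplectic involution on $Q$ is the canonical one, which is $-1$ on $Q^0$.
The elements fixed by an orthogonal involution form a $3$-dimensional
subspace (\cite{KMRT}, (2.6) and (2.21)). Intersecting it with $Q^0$, we see
that \emph{an orthogonal involution on $Q$ fixes pointwise a
$2$-dimensional space of pure quaternions}.

\section{Products of quaternions and Pfister involutions}
\label{prod.section}

\subsection{Statement of the theorem}

We use the terminology of \cite{BPQ}, \S2.

\begin{defn}
An algebra with orthogonal involution is a \emph{product of $r$ quaternions
with involution} if it is isomorphic to
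$(Q_1,\sigma_1)\otimes\dots\otimes(Q_r,\sigma_r)$, where each $Q_i$ is a
quaternion algebra and each $\sigma_i$ is an involution of either type.
\end{defn}

\begin{theor}\label{main.thm}
Let $r\geq 1$, and let the $F$-algebra with orthogonal involution
$(A,\sigma)$ be a product of $r$ quaternions with involution. For every
field extension $K/F$ which splits $A$, the involution $\sigma_K$ is adjoint
to an $r$-fold Pfister form.
\end{theor}

In the language of \cite{BPQ}, $(A,\sigma)$ is a Pfister algebra with
involution. The main theorem of that paper is the case $r\leq 4$.

\subsection{Shapiro's conjecture}

Since $\Ad\pform{a_1,\dots,a_r}$ is the product of the $\Ad\pform{a_i}$,
Theorem~\ref{main.thm} says that a split product of quaternions with
involution can be rewritten with split factors. This is one form of
Shapiro's Pfister factor conjecture (\cite{Sha}, (9.17)), which he proved
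for $r\leq 5$.

The proof for $r=4$ in \cite{BPQ}, \S4, starts from Theorem~\ref{crit.thm},
so that the task is to show that a certain isotropic form of dimension $16$
is hyperbolic. This form is identified with a trace form on a biquaternion
algebra, in which a totally isotropic subspace of dimension $5$ is
constructed. A computation of invariants and Merkurjev's theorem place the
form in $I^3(F)$, and the Arason--Pfister theorem then applies. Serhir and
Tignol~\cite{ST} treat $r\leq 5$ with the discriminant of symplectic
involutions, a cohomological invariant of degree $3$.

Becher~\cite{Be} proves the conjecture for all $r$. He splits off one factor
$Q$ and applies the induction hypothesis to the remaining product over the
function field of the conic of $Q$. To come back to $F$, he uses a
ramification exact sequence for the Witt group of this field, its excellence
over $F$, and the theorem of Dejaiffe~\cite{Dej} and
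Parimala--Sridharan--Suresh~\cite{PSS} on skew-hermitian forms over $Q$ (see
also the introduction of \cite{BD}). His method also gives a decomposition
theorem in index $2$, which we do not consider here.

We borrow the use of Theorem~\ref{crit.thm} from \cite{BPQ}, and the idea of
applying the induction hypothesis over a splitting field of one factor from
\cite{Be}. The new point is to take for this field a quadratic subfield $L$
of $Q$ \emph{which depends on an isotropic vector}. Coming back to $F$ then
consists in viewing an $L$-subspace as an $F$-subspace, and none of the
results on conics is needed. The relation between forms over $L$ and over
$F$ that we use is Scharlau's transfer (\cite{Sch}, ch.~2, \S5). Passing to
a quadratic subfield is itself a classical device for forms over quaternion
algebras (\cite{Sch}, ch.~10, \S3). With a fixed subfield, it was recently
used by Nokhodkar~\cite{No} to avoid conics in the proof of another result,
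the hermitian Springer theorem of \cite{PSS}.

\section{Product of $r$ quaternions with involution}\label{proof.section}

We prove Theorem~\ref{main.thm} by induction on $r$, for all fields at once.
The case $r=1$ is clear, since every binary form is similar to a Pfister
form. From now on, we let $r\geq 2$ and we assume that the theorem holds for
$r-1$ factors over every field.

Replacing $F$ by $K$, we may assume that $(A,\sigma)=\Ad(b)$, and we have to
show that $b$ is similar to a Pfister form. Being a split product of $r$
quaternions with involution is preserved by scalar extension. Hence, by
Theorem~\ref{crit.thm}, it is enough to prove the following over an
arbitrary field $F$.

\begin{propo}\label{iso.prop}
Let $b$ be a symmetric bilinear form on an $F$-vector space $V$ such that
$(A,\sigma)=\Ad(b)$ is a product of $r$ quaternions with involution. If $b$
is isotropic, then it is hyperbolic.
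\end{propo}

We first make one factor orthogonal, by a well-known change of generators
(compare \cite{KPS}).

\begin{lem}\label{dec.lem}
There is a decomposition $(A,\sigma)=(Q,\theta)\otimes(B,\tau)$ in which
$\theta$ and $\tau$ are orthogonal, $Q$ is a quaternion algebra, and
$(B,\tau)$ is a product of $r-1$ quaternions with involution.
\end{lem}

\begin{proof}
It suffices to find a decomposition into quaternion factors one of which is
orthogonal, since the product of the others is then orthogonal too. Suppose
that $\sigma_1$ and $\sigma_2$ are both canonical, and let $i_n,j_n$ be
anticommuting pure generators of $Q_n$ for $n=1,2$. The pairs
$(i_1,\,j_1j_2)$ and $(j_2,\,i_1i_2)$ generate two $\sigma$-stable
quaternion subalgebras of $Q_1\otimes Q_2$ which commute with each other, so
they may replace $Q_1$ and $Q_2$. On the first one, $\sigma$ fixes the pure
quaternion $j_1j_2$, and is therefore orthogonal.
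\end{proof}

If $Q$ is split, then so is $B$. We then have $(Q,\theta)\simeq\Ad\pform{a}$
for some $a\in F^\star$ and, by induction, $(B,\tau)\simeq\Ad(\pi)$ for some
Pfister form $\pi$. The isotropic form $b$ is similar to the Pfister form
$\pform{a}\otimes\pi$, hence hyperbolic. The remaining case rests on the
following lemma.

\begin{lem}\label{key.lem}
Assume that $Q$ is a division algebra and $b$ is isotropic. There exist a
quadratic field extension $L$ of $F$ contained in $Q$ and a non-degenerate
symmetric $L$-bilinear form $h:V\times V\to L$ such that
\begin{enumerate}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\item $(B,\tau)_L\simeq\Ad(h)$;
\item $h$ is isotropic;
\item for all $u,w\in V$, if $h(u,w)=0$ then $b(u,w)=0$.
\end{enumerate}
\end{lem}

Here $V$ is an $L$-vector space through $L\subset Q\subset\End_F(V)$.

Granting the lemma, (i) and the induction hypothesis show that $h$ is
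similar to a Pfister form over $L$. By (ii), it is hyperbolic, so there is
an $L$-subspace $W$ of $V$ with $h(W,W)=0$ and
$\dim_LW=\frac12\dim_LV$. Then $\dim_FW=\frac12\dim_FV$, and $b(W,W)=0$ by
(iii). Hence $b$ is hyperbolic. This proves Proposition~\ref{iso.prop}, and
with it Theorem~\ref{main.thm}.

\begin{proof}[Proof of Lemma~\ref{key.lem}]
Let $v\in V$ be a non-zero vector with $b(v,v)=0$. The pure quaternions
fixed by $\theta$ form a $2$-dimensional space, on which the linear form
$x\mapsto b(v,xv)$ must have a non-trivial zero. Hence there is a non-zero
$x\in Q^0$ such that
\[
\sigma(x)=x\qquad\text{and}\qquad b(v,xv)=0.
\]
Since $x^2\in F$ and $Q$ is a division algebra, $L=F\oplus Fx$ is a field.
We define
\[
h(u,w)=b(u,xw)+b(u,w)\,x\ \in L\qquad\text{for } u,w\in V.
\]
By construction $h(v,v)=0$, which is (ii), and (iii) is read off from the
coefficient of $x$. The map $h$ is $F$-bilinear, and it is symmetric because
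$b$ is symmetric and $\sigma(x)=x$. It is $L$-bilinear because
\[
h(u,xw)=x^2\,b(u,w)+b(u,xw)\,x=x\,h(u,w),
\]
and it is non-degenerate by (iii), since $b$ is.

It remains to check (i). The elements of $B$ commute with $x$, so they act
$L$-linearly on $V$, and we get a homomorphism of $L$-algebras
$B\otimes_FL\to\End_L(V)$. It is injective because $B\otimes_FL$ is simple.
As $\dim_LV=2^{r-1}$, both algebras have dimension $4^{r-1}$ over $L$, so it
is an isomorphism. Finally, for $f\in B$ the element $\sigma(f)=\tau(f)$
commutes with $x$, whence
\[
h(fu,w)=b(u,x\tau(f)w)+b(u,\tau(f)w)\,x=h(u,\tau(f)w).
\]
The $L$-linear involutions $\ad_h$ and $\tau_L$ thus agree on $B$, and hence
on $B\otimes_FL$.
\end{proof}

\end{document}
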